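# Uniform error estimates of optimal order for linear kinetic equations with classical or fractional diffusion limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the standard L-stable Runge–Kutta methods approximate linear kinetic equations without any loss of order due to a diffusive or anomalous scaling. The result covers the Lévy–Fokker–Planck equation in any dimension, with any exponent and in any open set with absorbing boundary. It also covers linear Boltzmann equations with any even equilibrium, measurable cross sections and reciprocal walls. If the time step is at least the relaxation time, a method of order $p$ has error $O(n^{-p})$ after $n$ steps, for all square integrable data. For smaller steps a second term appears, which decays exponentially on the collision time scale and has the best possible order. The proof uses neither the limit equation nor an asymptotic expansion. It rests on a resolvent estimate, which we show to be necessary as well as sufficient for uniform accuracy.

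## 1 Introduction

Consider a linear kinetic equation
$$
\theta\,\partial_t f+\varepsilon\, v\cdot\nabla_x f=\mathcal L f,\qquad f(0,x,v)=f_{in}(x,v),\qquad x\in\Omega,\ v\in\mathbb R^d, \tag{1.1}
$$
where $\varepsilon$ is the Knudsen number and $\theta=\theta(\varepsilon)$ is the relaxation time. The collision operator $\mathcal L$ is either a linear Boltzmann operator or the Lévy–Fokker–Planck (LFP) operator
$$
\mathcal L^s f=\nabla_v\cdot(vf)-(-\Delta_v)^s f,\qquad 0<s\le 1 .
$$
Let $\mathcal M$ be its normalized equilibrium. If $\mathcal M$ has finite variance, the choice $\theta=\varepsilon^2$ leads to a diffusion equation as $\varepsilon\to0$. If $\mathcal M\sim|v|^{-d-2s}$ with $s<1$, the choice $\theta=\varepsilon^{2s}$ leads to fractional diffusion [5, 7, 8, 23].

A scheme for (1.1) is *uniformly accurate* if its error is small independently of $\varepsilon$. The usual way to prove this goes back to Golse, Jin and Levermore [13]; see also the survey [19]. One combines a bound that degenerates as $\varepsilon\to0$ with a comparison to the limit equation. This requires a convergence rate for the limit, and the optimization between the two bounds loses part of the order.

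Energy methods avoid the loss for some micro–macro schemes [18, 21] and for IMEX schemes for linear relaxation systems [16, 17, 22]. Those results concern smooth solutions without boundaries, usually with prepared data. In the fractional case, asymptotic preserving schemes were constructed in [9, 27, 28], including a uniformly accurate one for the BGK model in Fourier variables [9]. Sun and Wang [24] proved the first uniform error estimate for the LFP equation. It concerns the splitting scheme of [28] in the whole space. The error is measured with a decaying weight, and the uniform order is below $1/6$.

In this paper we determine exactly when implicit time stepping is uniformly accurate, and we verify the condition for two large classes of equations.

Put $u=f/\mathcal M$, and let $H$ be the complex space $L^2(\Omega\times\mathbb R^d;dx\,\mathcal M(dv))$. The norm $\|u\|$ is thus the $L^2_{\mathcal M^{-1}}$ norm of $f$. Equation (1.1) becomes
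$$
\theta\,\partial_tu=Bu, \tag{1.2}
$$
where $B$ depends on $\varepsilon$ and is m-dissipative, that is, it generates a contraction semigroup. Let $Ju(x,v)=u(x,-v)$. We treat the following two cases.

**(S) Scattering.** $\mathcal M$ is any even probability measure and $B=\mathsf T+L$, where
$$
Lu=\int\phi(x,v,v')\big(u(x,v')-u(x,v)\big)\,\mathcal M(dv').
$$
The kernel is bounded and measurable. For some function $\sigma\ge1$ and some constant $\kappa$, it satisfies
$$
\sigma(x)\le\phi\le\kappa\sigma(x),\qquad \int\phi(x,v,v')\mathcal M(dv')=\int\phi(x,v',v)\mathcal M(dv').
$$
The operator $\mathsf T$ is $-\varepsilon v\cdot\nabla_x$ with a boundary condition. We require only that it is m-dissipative and *reciprocal*:
$$
\langle\mathsf Tu,Ju\rangle\in\mathbb R\qquad\text{for all }u\in\operatorname{dom}\mathsf T. \tag{1.3}
$$
Periodic, absorbing, specular and Maxwell conditions have this property; see Remark 2.

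**(L) Lévy–Fokker–Planck.** $\mathcal L=\mathcal L^s$ with $0<s\le1$, and $\Omega$ is any open subset of $\mathbb R^d$ or $\mathbb T^d$, possibly the whole set. There is no inflow. Precisely, $e^{tB}$ is the adjoint in $H$ of the transition semigroup of the underlying particle, killed when its position leaves $\Omega$.

A Runge–Kutta method for (1.2) reads
$$
u^{n+1}=r(\Delta t\,B/\theta)\,u^n,\qquad u^0=u_{in},
$$
with a rational function $r$. We assume that
$$
|r(w)|<1\ \ (\operatorname{Re}w\le0,\ w\ne0),\qquad r(\infty)=0,\qquad r(w)=e^w+c_pw^{p+1}+O(w^{p+2}), \tag{1.4}
$$
where $p\ge1$ and $c_p\neq0$. Backward Euler, TR-BDF2, and the Radau IIA and Lobatto IIIC methods of all orders satisfy (1.4). We write $t_n=n\Delta t$.

**Main Theorem.** *Assume (S) or (L), and (1.4). There are constants $C,c>0$ such that, for all $\varepsilon,\theta,\Delta t>0$, all $n\ge1$ and all real $m\in[0,p+1]$,*
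$$
\|u^n-u(t_n)\|\le C\Big(\frac{\Delta t}{t_n}\Big)^{p}\|u_{in}\|+C\,e^{-ct_n/\theta}\Big(\frac{\Delta t}{t_n}\Big)^{\frac{mp}{p+1}}\|(I-B)^mu_{in}\|. \tag{1.5}
$$
*If $\Delta t\ge\theta$, the second term can be omitted. The constants depend only on $r$ and $\kappa$ in case (S), and only on $r,s,d$ in case (L).*

The first term is the nonsmooth-data error of the method for the heat equation [26]. The second is its error for a hyperbolic equation [6], damped by collisions. Proposition 1 shows that its exponent cannot be improved even for fixed $\varepsilon$.

**Remark 1.** The operator $B$ contains no negative power of $\varepsilon$. The last norm in (1.5) therefore measures regularity, and does not require the data to be near equilibrium. In particular:

- For arbitrary $u_{in}\in H$, the full order $p$ holds as soon as $t_n\ge(p/c)\,\theta\log n$. This is true in the presence of boundary layers, discontinuous or high-contrast cross sections, and heavy tails.
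- In case (S) with bounded velocities and $\phi$ smooth in $x$, the error is $O((\Delta t/t_n)^p)$ for all $\varepsilon\le1$, provided the data are smooth in $x$ and compactly supported in $\Omega$.
- In case (L) with $s<1$ on $\mathbb R^d$ or $\mathbb T^d$, smooth compactly supported data allow every $m<1+s$ (Appendix A). The order is then any number below $(1+s)p/(p+1)$, uniformly in $\varepsilon\le1$ and in the unweighted energy norm.

The Main Theorem follows from the resolvent estimate
$$
\|(z-B)^{-1}\|\le\frac{K}{\min\{|z|,1\}}\qquad\text{for }\operatorname{Re}z>0, \tag{R}
$$
and from the following equivalence. Put $\tau=\Delta t/\theta$ and $E_{n,\tau}(w)=r(\tau w)^n-e^{n\tau w}$, so that $u^n-u(t_n)=E_{n,\tau}(B)u_{in}$.

**Theorem 1.** *Let $(B_\varepsilon)$ be any family of m-dissipative operators on Hilbert spaces, and let $r$ satisfy (1.4). The following are equivalent.*

*(a) Estimate (R) holds with $K$ independent of $\varepsilon$.*

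*(b) The conclusion of the Main Theorem holds with $C,c$ independent of $\varepsilon$.*

*(c) $\sup_{\varepsilon,\tau,n}n^p\|E_{n,\tau}(B_\varepsilon)(I-B_\varepsilon)^{-p-1}\|<\infty$.*

*(d) $\sup_{\varepsilon,\,\tau\ge1}\|E_{n,\tau}(B_\varepsilon)\|\to0$ as $n\to\infty$.*

*Under (a), the constants in (b) depend only on $K$ and $r$.*

Uniform accuracy in this sense is therefore a property of the equation, shared by all methods in the class. There are also no intermediate rates: uniform convergence as in (d), however slow, implies the full order. The condition is a real restriction. It fails for the linearized Boltzmann equation of gas dynamics, whose acoustic eigenvalues are $\pm i\,\mathrm{const}\cdot\varepsilon+O(\varepsilon^2)$ [11].

Our proof of (R) tests the equation against the solution with reversed velocities. Reversal makes the transport term real, while collisions keep a function close to its reversal. The LFP operator has an unbounded antisymmetric part when $s<1$, so plain reversal does not suffice. We then combine it with an average over speeds that is symmetric for the flux measure $|v|\mathcal M\,dv$.

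Several ingredients are known. Velocity reversal underlies the even–odd formulations of transport [10] and the spectral analysis of Kramers–Fokker–Planck operators [15]. The splitting of $\mathcal L^s$ into symmetric and antisymmetric parts appears in [1]. Passing from resolvent bounds to decay by Parseval's identity is the method of [2, 4]. The implication (d)$\Rightarrow$(a) is modelled on Kato's criterion for holomorphic semigroups [20]. To our knowledge, the uniform estimate (R) in this generality, Theorem 1 and the Main Theorem are new.

The results concern linear autonomous equations, and each stage of the method solves a stationary kinetic problem. They do not apply to the splitting scheme of [28]. In case (S) with bounded contrast, Appendix B shows that a stage can be solved in a number of iterations independent of $\varepsilon$.

Section 2 proves (R). Section 3 contains two lemmas on contraction semigroups. Section 4 proves Theorem 1 and the sharpness of (1.5), and treats discretization in $x$ and $v$. Constants $C,c$ may change from line to line.

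## 2 Uniform resolvent estimate

The aim of this section is the following result. Together with Theorem 1, it gives the Main Theorem.

**Theorem 2.** *In cases (S) and (L), the operator $B$ satisfies (R). The constant $K$ depends only on $\kappa$ in case (S), and only on $s,d$ in case (L).*

For an m-dissipative operator $B$, estimate (R) follows from
$$
\min\{|\omega|,1\}\,\|u\|\le K_1\|(i\omega-B)u\|\qquad(\omega\in\mathbb R,\ u\in\operatorname{dom}B). \tag{2.1}
$$
Indeed, let $z=\lambda+i\omega$ with $\lambda>0$. Dissipativity gives $\lambda\|u\|\le\|(z-B)u\|$, and hence $\|(i\omega-B)u\|\le2\|(z-B)u\|$. Since $\min\{|z|,1\}\le\lambda+\min\{|\omega|,1\}$, we obtain (R) with $K=2K_1+1$.

**Lemma 1.** *Let $B$ be m-dissipative, and put $\mathcal D(u)=-\operatorname{Re}\langle Bu,u\rangle$. Suppose that an operator $\mathcal J$ with $\|\mathcal J\|\le K_0$ satisfies*
$$
|\operatorname{Im}\langle Bu,\mathcal Ju\rangle|+\|u-\mathcal Ju\|^2\le K_0\,\mathcal D(u) \tag{2.2}
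$$
*for all $u$ in a core of $B$. Then (2.1) holds with $K_1=5K_0$.*

*Proof.* Let $u$ belong to the core, and put $g=(i\omega-B)u$. Then $\mathcal D(u)=\operatorname{Re}\langle g,u\rangle\le\|g\|\|u\|$. Pair the equation with $\mathcal Ju$ and take imaginary parts:
$$
\omega\operatorname{Re}\langle u,\mathcal Ju\rangle=\operatorname{Im}\langle g,\mathcal Ju\rangle+\operatorname{Im}\langle Bu,\mathcal Ju\rangle .
$$
The right side is at most $2K_0\|g\|\|u\|$ in absolute value. Moreover,
$$
\|u\|^2\le2\operatorname{Re}\langle u,\mathcal Ju\rangle+\|u-\mathcal Ju\|^2 .
$$
Hence $|\omega|\|u\|^2\le K_0(4+|\omega|)\|g\|\|u\|$. This proves (2.1) on the core, and so on $\operatorname{dom}B$. ∎

We write $(\cdot,\cdot)$ and $|\cdot|_{\mathcal M}$ for the inner product and norm of $L^2(\mathcal M)$. We also put $\Pi u=\int u\,\mathcal M(dv)$ and $u^\perp=u-\Pi u$. A prime denotes evaluation at $v'$.

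*Proof of Theorem 2 in case (S).* Take $\mathcal J=J$. For fixed $x$, the balance condition gives
$$
-\operatorname{Re}(Lu,u)=\frac12\iint\phi\,|u-u'|^2\,\mathcal M(dv)\mathcal M(dv')\ge\sigma(x)|u^\perp|_{\mathcal M}^2 .
$$
Thus $\mathcal D(u)\ge\int\sigma|u^\perp|^2_{\mathcal M}\,dx$. Both $L$ and its adjoint vanish on constants, and $L$ has norm at most $2\kappa\sigma(x)$ on $L^2(\mathcal M)$. Since $\mathcal M$ is even, $J$ is an isometry and $(Ju)^\perp=Ju^\perp$. Therefore
$$
|\langle Lu,Ju\rangle|\le2\kappa\,\mathcal D(u),\qquad\|u-Ju\|^2\le4\|u^\perp\|^2\le4\,\mathcal D(u).
$$
By (1.3), estimate (2.2) holds with $K_0=2\kappa+4$. ∎

**Remark 2.** Condition (1.3) holds whenever $Je^{t\mathsf T}J=(e^{t\mathsf T})^*$. This identity is immediate for free streaming on $\mathbb R^d$ or $\mathbb T^d$, and for free streaming killed on leaving an open set. For radial $\mathcal M$ it also holds for the billiard flow in a smooth domain.

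More generally, write the wall law in a smooth domain as $Ju=\mathcal Ku$ on the outgoing boundary $\Gamma_+$. Let $\mathbf n$ be the outer normal. Green's formula gives
$$
\operatorname{Im}\langle v\cdot\nabla_xu,Ju\rangle=\operatorname{Im}\int_{\Gamma_+}u\,\overline{\mathcal Ku}\;|v\cdot\mathbf n|\,\mathcal M(dv)\,dS .
$$
This vanishes when $\mathcal K$ is self-adjoint, which is the classical reciprocity law and includes Maxwell's condition. For $\|\mathcal K\|<1$ the resulting operator is m-dissipative [3]. Conservative walls are obtained as monotone limits, and (R) passes to strong limits of semigroups.

We turn to case (L), first with $s<1$. The equilibrium is radial and satisfies
$$
C^{-1}\langle v\rangle^{-d-2s}\le\mathcal M(v)\le C\langle v\rangle^{-d-2s},\qquad|\nabla^j\mathcal M|\le C_j\mathcal M. \tag{2.3}
$$
These are standard bounds for stable densities; see [24, Proposition 1] for the second one. We work with the adjoint collision operator $\mathsf L=-v\cdot\nabla_v-(-\Delta_v)^s$ and the form
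$$
\mathcal E(\varphi,\psi)=\frac{C_{s,d}}2\iint\frac{(\varphi-\varphi')\overline{(\psi-\psi')}}{|v-v'|^{d+2s}}\,\mathcal M(v)\,dv\,dv',\qquad\mathcal E(\varphi)=\mathcal E(\varphi,\varphi).
$$
Here $C_{s,d}$ is the constant in the integral formula for $(-\Delta)^s$.

Let $\mathcal C_v$ be the space of smooth functions of $v$ for which every $\langle v\rangle\partial^\alpha\varphi$ is bounded. For $\varphi,\psi\in\mathcal C_v$, the identity $\mathcal L^s\mathcal M=0$ and the product rule give
$$
(\mathsf L\varphi,1)=0,\qquad(\mathsf L\varphi,\psi)+(\varphi,\mathsf L\psi)=-2\mathcal E(\varphi,\psi). \tag{2.4}
$$
By (2.3), $\mathcal M\mathcal M'\le C(\mathcal M+\mathcal M')|v-v'|^{-d-2s}$. This yields the Poincaré inequality
$$
|\varphi^\perp|_{\mathcal M}^2=\frac12\iint|\varphi-\varphi'|^2\mathcal M\mathcal M'\,dv\,dv'\le C\mathcal E(\varphi). \tag{2.5}
$$
Finally, let $\mathcal C$ be the space of smooth functions of $(x,v)$, with $x$ in $\mathbb R^d$ or $\mathbb T^d$, such that
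$$
\sup_v\,\langle v\rangle\|\partial_{x,v}^\alpha\varphi(\cdot,v)\|_{L^2_x}<\infty\qquad\text{for all }\alpha .
$$

**Lemma 2.** *For $0<s<1$ there is a bounded operator $\mathcal J$ on $L^2(\mathcal M)$, depending only on $s$ and $d$, with the following properties.*

1. *The number $\langle v\cdot\nabla_x\varphi,\mathcal J\varphi\rangle$ is real for every $\varphi\in\mathcal C$.*
2. *For every $\varphi\in\mathcal C_v$, we have $|\varphi-\mathcal J\varphi|_{\mathcal M}^2+|(\mathsf L\varphi,\mathcal J\varphi)|\le C\mathcal E(\varphi)$.*

*Proof.* Fix $\chi\in C_c^\infty(-1,1)$ with $\chi\ge0$ and $\int\chi=1$. Define
$$
N(v)=\int\chi(b)e^{(d+1)b}\mathcal M(e^bv)\,db,\qquad c_b(v)=\frac{e^{(d+1)b}\mathcal M(e^bv)}{N(v)},
$$
$$
\mathsf A\varphi(v)=\int\chi(b)c_b(v)\varphi(e^bv)\,db,\qquad\Phi\varphi(v)=\int\chi(b)(\mathsf A\varphi)(e^{-b}v)\,db .
$$
Set $\mathcal J=J\Phi$. By (2.3), $c_b$ and all its derivatives are bounded for $|b|\le1$. Thus $\Phi$ preserves $\mathcal C_v$. It also commutes with $J$, and $\Phi1=1$.

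1) The substitution $v\mapsto e^bv$ gives
$$
\int F\,\overline{\Phi G}\;|v|\mathcal M\,dv=\int\mathsf AF\,\overline{\mathsf AG}\;|v|N\,dv .
$$
Take $F=|v|^{-1}v\cdot\nabla_x\varphi$ and $G=J\varphi$. Dilations preserve the direction of $v$, so
$$
\langle v\cdot\nabla_x\varphi,\mathcal J\varphi\rangle=\iint(v\cdot\nabla_x\mathsf A\varphi)\,\overline{J\mathsf A\varphi}\;N\,dx\,dv .
$$
Integrating by parts in $x$ and replacing $v$ by $-v$ turns this integral into its complex conjugate.

2) By (2.3), dilation by $e^b$ with $|b|\le1$ is bounded for both $|\cdot|_{\mathcal M}$ and $\mathcal E^{1/2}$. Also,
$$
|c_b\varphi-c_b'\varphi'|\le C|\varphi-\varphi'|+C\min\{1,|v-v'|\}\,|\varphi|,
$$
so that $\mathcal E(c_b\varphi)\le C\mathcal E(\varphi)+C|\varphi|_{\mathcal M}^2$. Hence $\Phi$ is bounded for $|\cdot|_{\mathcal M}$ and for $(\mathcal E+|\cdot|^2_{\mathcal M})^{1/2}$. An integration by parts in $b$ gives
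$$
v\cdot\nabla_v\Phi\varphi=\int\frac{d\chi}{db}(b)\,(\mathsf A\varphi)(e^{-b}v)\,db,
$$
so $v\cdot\nabla_v\Phi$ is bounded on $L^2(\mathcal M)$.

Put $g=\varphi^\perp$ and $w=\mathcal J\varphi=\Pi\varphi+\mathcal Jg$. The preceding bounds and (2.5) imply
$$
|\varphi-w|_{\mathcal M}^2+|v\cdot\nabla_vw|_{\mathcal M}^2+\mathcal E(w)\le C\mathcal E(\varphi). \tag{2.6}
$$
By (2.4),
$$
|(\mathsf L\varphi,w)|\le2\mathcal E(\varphi)^{1/2}\mathcal E(w)^{1/2}+|(g,v\cdot\nabla_vw)|+|(g,(-\Delta_v)^sw)| .
$$
The first two terms are at most $C\mathcal E(\varphi)$ by (2.5) and (2.6). For the third, write
$$
(g,(-\Delta_v)^sw)=\frac{C_{s,d}}2\iint\frac{(\mathcal Mg-\mathcal M'g')\overline{(w-w')}}{|v-v'|^{d+2s}}\,dv\,dv' .
$$
The integrand is symmetric in $v$ and $v'$, so it suffices to bound it where $\mathcal M'\le\mathcal M$. There (2.3) gives
$$
|\mathcal Mg-\mathcal M'g'|\le\mathcal M|g-g'|+C\mathcal M\min\{1,|v-v'|\}\,|g| .
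$$
By the Cauchy–Schwarz inequality, the third term is at most $C(\mathcal E(\varphi)^{1/2}+|g|_{\mathcal M})\,\mathcal E(w)^{1/2}\le C\mathcal E(\varphi)$. ∎

*Proof of Theorem 2 in case (L).* Let $(X_t,V_t)$ be the process with generator $\mathsf G=\varepsilon v\cdot\nabla_x+\mathsf L$, with position in $\mathbb R^d$ or $\mathbb T^d$. It leaves $dx\,\mathcal M(dv)$ invariant. Its transition semigroup is
$$
P_t\varphi(x,v)=\mathbb E\,\varphi\big(x+\varepsilon(1-e^{-t})v+X_t^0,\ e^{-t}v+V_t^0\big),
$$
where $(X^0,V^0)$ starts at the origin. The density of $V_t^0$ is at most $C_t\langle v\rangle^{-d-2s}$, so $\mathbb E\langle e^{-t}v+V_t^0\rangle^{-1}\le C_t\langle v\rangle^{-1}$. It follows that $P_t\mathcal C\subset\mathcal C$. The space $\mathcal C$ is dense, and Dynkin's formula shows that it lies in $\operatorname{dom}\mathsf G$. It is therefore a core of $\mathsf G$, and also of $\mathsf G-a$ for every bounded measurable $a(x)\ge0$.

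On this core, the dissipation of $\mathsf G-a$ is
$$
\mathcal D(\varphi)=\int\mathcal E(\varphi(x,\cdot))\,dx+\langle a\varphi,\varphi\rangle .
$$
Since $\mathcal J$ acts only in $v$, we have $|\langle a\varphi,\mathcal J\varphi\rangle|\le\|\mathcal J\|\langle a\varphi,\varphi\rangle$. For $s<1$, Lemmas 1 and 2 therefore give (R) for $\mathsf G-a$, with a constant independent of $a$ and $\varepsilon$.

For $s=1$, take $\mathcal J=J$. The operator $\mathsf L$ is then symmetric and commutes with $J$, and (2.2) follows from the Gaussian Poincaré inequality.

Now let $\Omega$ be a proper open subset. Put $O_j=\{x:\operatorname{dist}(x,\Omega^c)<1/j\}$ and $a=k\mathbf 1_{O_j}$. By the Feynman–Kac formula,
$$
e^{t(\mathsf G-a)}\varphi=\mathbb E\Big[e^{-\int_0^ta(X_\xi)\,d\xi}\,\varphi(X_t,V_t)\Big].
$$
The path $X$ is continuous. Letting $k\to\infty$ and then $j\to\infty$, the exponential therefore tends to the indicator of $\{X_{[0,t]}\subset\Omega\}$. By dominated convergence, the semigroups and their Laplace transforms converge strongly to those of the killed process. Estimate (R) passes to this limit and to the adjoint, which is $B$. ∎

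## 3 Two technical lemmas

In this section $B$ is any m-dissipative operator on a Hilbert space. We use von Neumann's inequality in the following form [14, 25]. Let $F$ be bounded and continuous on $\{\operatorname{Re}w\le0\}$ and holomorphic inside. Then $F(B)$ is defined, the map $F\mapsto F(B)$ is multiplicative, and
$$
\|F(B)\|\le\sup_{\operatorname{Re}w\le0}|F(w)|. \tag{3.1}
$$
Put
$$
Y=(I-B)^{-1},\qquad Z=I-Y=-BY,\qquad T=r(\tau B),\qquad S=e^{\tau B},\qquad\bar t=n\tau .
$$
By (3.1), the operators $Y,Z,T,S$ are contractions, and they commute. We abbreviate $E=E_{n,\tau}(B)$. The function $\psi(w)=(r(w)-e^w)/w^{p+1}$ is bounded in the left half-plane, and telescoping gives
$$
EY^{p+1}=\tau^{p+1}\psi(\tau B)(-Z)^{p+1}\sum_{j=0}^{n-1}T^jS^{n-1-j}. \tag{3.2}
$$
In particular, $r(tB/n)^n\to e^{tB}$ strongly as $n\to\infty$.

The first lemma replaces the smoothing property of analytic semigroups.

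**Lemma 3.** *Assume (R), and let $0<\tau\le1$. There is $C_0=C_0(K,r)$ such that, for all integers $k,n\ge1$ and $j,l\ge0$ with $j+l\ge n-1$,*
$$
\|Z^kT^jS^l\|\le(C_0k/\bar t\,)^k .
$$

*Proof.* First, for $\operatorname{Re}z>0$,
$$
\|Z(z-B)^{-1}\|\le K+1. \tag{3.3}
$$
For $|z|\ge1$ this follows directly from (R). For $|z|\le1$, apply (R) to the identity $Z(z-B)^{-1}=Y\big(I-z(z-B)^{-1}\big)$.

We next claim that
$$
\|Z(\zeta-T)^{-1}\|\le C/\tau\qquad\text{for }1<|\zeta|\le2. \tag{3.4}
$$
By (1.4), the image under $r$ of the closed left half-plane and $\infty$ is a compact subset of the closed unit disc. It meets the unit circle only at $1$. So (3.4) follows from (3.1) when $\zeta$ lies outside any fixed neighborhood of $1$.

If $\zeta$ is close to $1$, there is $w_0$ close to $0$ with $r(w_0)=\zeta$. Since $|\zeta|>1$, we have $\operatorname{Re}w_0>0$. The function
$$
F(w)=\frac{w_0-w}{(1-w)(\zeta-r(w))}
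$$
is bounded in the left half-plane, uniformly in $\zeta$. Near $0$ this holds because $r$ is bi-Lipschitz there. Elsewhere it holds because $r$ stays away from $1$. Now
$$
(\zeta-T)^{-1}=F(\tau B)\big[I+(1-w_0)(w_0-\tau B)^{-1}\big],
$$
so (3.1) and (3.3) give (3.4).

Let $\varrho=1+1/n$. Cauchy's formula gives, for all vectors $u$ and $w$,
$$
\binom{n+2}2\langle ZT^nu,w\rangle=\frac1{2\pi i}\oint_{|\zeta|=\varrho}\zeta^{n+2}\big\langle Z(\zeta-T)^{-2}u,\ (\bar\zeta-T^*)^{-1}w\big\rangle\,d\zeta .
$$
By Parseval's identity, the mean of $\|(\zeta-T)^{-1}u\|^2$ over this circle is
$$
\sum_{j\ge0}\varrho^{-2j-2}\|T^ju\|^2\le n\|u\|^2,
$$
and the same bound holds for $T^*$. With (3.4) and the Cauchy–Schwarz inequality, we conclude that $\|ZT^n\|\le C/(n\tau)$. Taking $\tau=t/n$ and letting $n\to\infty$ gives $\|Ze^{tB}\|\le C/t$.

If $k>n/4$, the lemma holds with $C_0=4$, since $\tau\le1$. Otherwise one of $j,l$ is at least $n/4$. The corresponding power of $T$ or $S$ then contains $k$ factors of at least $n/(8k)$ steps each. Apply one copy of $Z$ to each factor. ∎

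The second lemma bounds the error from below. It does not assume (R).

**Lemma 4.** *Let $u\in\operatorname{dom}B$ be a unit vector, let $\omega\in\mathbb R$, and put $\delta=\|(i\omega-B)u\|$. For all $\tau>0$, $n\ge1$ and $0\le m\le p+1$,*
$$
|E_{n,\tau}(i\omega)|\le C\,\bar t\,\delta+(1+|\omega|+1/\bar t\,)^m\,\|EY^m\|,
$$
*where $C$ depends only on $r$.*

*Proof.* The derivative of $E_{n,\tau}$ is bounded by $C\bar t$ in the left half-plane. Applying (3.1) to its divided difference at $i\omega$ gives
$$
\|Eu-E_{n,\tau}(i\omega)u\|\le C\bar t\delta .
$$
The operator $W=(I+\bar t(i\omega-B))^{-1}$ is a contraction, and $\|Wu-u\|\le\bar t\delta$. Hence $\tilde u=W^{p+1}u$ satisfies $\|E(u-\tilde u)\|\le2(p+1)\bar t\delta$.

For $\operatorname{Re}w\le0$ we have $|1+\bar t(i\omega-w)|\ge\max\{1,\bar t\,|i\omega-w|\}$. By (3.1),
$$
\|(I-B)^m\tilde u\|\le(1+|\omega|+1/\bar t\,)^m .
$$
The three bounds prove the lemma. ∎

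## 4 Error estimate

We first prove (a)$\Rightarrow$(b) in Theorem 1, in two regimes. Note that $\Delta t/t_n=1/n$ and $t_n/\theta=\bar t$.

### 4.1 Regime I: resolved steps with $\Delta t\le\theta$

By (3.2) and Lemma 3, for every $j\ge0$,
$$
\|EY^{p+1}Z^j\|\le Cn^{-p}(j+p+1)^{p+1}\Big(\frac{C_0(j+p+1)}{\bar t}\Big)^j. \tag{4.1}
$$
We show that $E=E_1+E_2$, where $E_2$ commutes with $Y$ and
$$
\|E_1\|\le Cn^{-p},\qquad\|E_2\|\le Ce^{-c\bar t},\qquad\|E_2Y^{p+1}\|\le Ce^{-c\bar t}n^{-p}. \tag{4.2}
$$
Let $k=\lfloor\bar t/(2C_0)\rfloor-p-1$. If $k<1$, then $\bar t$ is bounded. In that case (4.2) holds with $E_1=0$, by $\|E\|\le2$ and by (4.1) with $j=0$.

Suppose $k\ge1$. Since $Y+Z=I$,
$$
I=Y^{p+1}\sum_{j=0}^{k-1}\binom{j+p}{p}Z^j+Z^k\sum_{i=0}^{p}\binom{k-1+i}{i}Y^i. \tag{4.3}
$$
This is a polynomial identity. It says that in Bernoulli trials either $p+1$ successes occur before $k$ failures, or the reverse.

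Multiply (4.3) by $E$, and call the two resulting terms $E_1$ and $E_2$. For $j\le k$, the last factor in (4.1) is at most $2^{-j}$. Therefore
$$
\|E_1\|\le Cn^{-p}\sum_{j\ge0}(j+p+1)^{2p+1}2^{-j}\le Cn^{-p},\qquad\|E_2Y^{p+1}\|\le Cn^{-p}k^{2p+1}2^{-k}.
$$
Lemma 3 also gives $\|EZ^k\|\le2^{1-k}$, so $\|E_2\|\le Ck^p2^{-k}$. This proves (4.2).

Finally, we use the moment inequality [14]
$$
\|Y^mw\|\le C\|w\|^{1-\frac m{p+1}}\|Y^{p+1}w\|^{\frac m{p+1}} .
$$
Its constant depends only on $p$. Indeed, it follows from the three lines theorem, since (3.1) gives $\|Y^{iy}\|\le e^{\pi|y|/2}$. Applying it to $w=E_2u$ yields
$$
\|E_2Y^m\|\le Ce^{-c\bar t}n^{-mp/(p+1)} .
$$
This proves (1.5) in Regime I.

### 4.2 Regime II: unresolved steps with $\Delta t\ge\theta$

For $\tau\ge1$, the operator $\tau B$ satisfies (R) with the same constant, because
$$
\|(z-\tau B)^{-1}\|=\tau^{-1}\|(z/\tau-B)^{-1}\|\le\frac K{\min\{|z|,\tau\}} .
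$$
Apply the result of Regime I to $\tau B$, with step $1$ and $m=0$. This gives
$$
\|E_{n,\tau}(B)\|\le Cn^{-p}+Ce^{-cn}\le Cn^{-p}.
$$
The implication (a)$\Rightarrow$(b) is proved. By Theorem 2, so is the Main Theorem. ∎

### 4.3 Necessity and sharpness

Clearly (b) implies (c) and (d). We show that each of these implies (2.1), and hence (a). Let $u$ and $\delta$ be as in Lemma 4, with $\omega\ne0$.

*Proof of (d)$\Rightarrow$(a).* Fix $n$ so large that $|r(iy)|^n\le1/4$ for all $|y|\ge1$, and $\|E_{n,\tau}(B_\varepsilon)\|\le1/2$ for all $\varepsilon$ and all $\tau\ge1$. Choose $\tau=\max\{1,1/|\omega|\}$. Then $|E_{n,\tau}(i\omega)|\ge3/4$. Lemma 4 with $m=0$ gives $1/4\le Cn\tau\delta$, which is (2.1). ∎

*Proof of (c)$\Rightarrow$(a).* Put $y_n=(|c_p|n)^{-1/(p+1)}$. By (1.4),
$$
r(\pm iy_n)^ne^{\mp iny_n}\to e^{\xi_\pm}\qquad\text{with }|\xi_\pm|=1 .
$$
These limits differ from $1$. So there are $n_0$ and $c_0>0$ such that
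$$
|E_{n,\tau}(i\omega)|\ge c_0\qquad\text{whenever }n\ge n_0\text{ and }\tau|\omega|=y_n. \tag{4.4}
$$
For this choice of $\tau$, we have $\bar t=ny_n/|\omega|$ and $1/\bar t\le C|\omega|$. Lemma 4 with $m=p+1$, together with (c), gives
$$
c_0\le C\,\frac{n^{p/(p+1)}}{|\omega|}\,\delta+C(1+|\omega|)^{p+1}n^{-p}.
$$
Take the least $n\ge n_0$ for which the last term is at most $c_0/2$. Then $n^{p/(p+1)}\le C(1+|\omega|)$, and hence $\delta\ge c|\omega|/(1+|\omega|)$. This is (2.1), and Theorem 1 is proved. ∎

**Proposition 1.** *Fix $\varepsilon$ and let $\theta=1$. Assume either (S), with $\mathcal M$ not concentrated at $0$ and a boundary condition as in Remark 2, or (L) with $s<1$ on $\mathbb R^d$ or $\mathbb T^d$. Then there are $\bar t,c>0$ such that, for $0\le m\le p+1$ and all large $n$,*
$$
\|E_{n,\bar t/n}(B)(I-B)^{-m}\|\ge c\,n^{-mp/(p+1)}.
$$

*Proof.* Appendix A provides a constant $\delta_0$ and, for every $\omega\ge1$, a unit vector $u$ with $\|(i\omega-B)u\|\le\delta_0$. Choose $\bar t$ so small that the term $C\bar t\delta_0$ in Lemma 4 is at most $c_0/2$. Put $\omega=ny_n/\bar t$, so that (4.4) applies. Lemma 4 then gives $\|EY^m\|\ge c\,\omega^{-m}$, and $\omega$ is a constant multiple of $n^{p/(p+1)}$. ∎

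### 4.4 Discretization in space and velocity

Let $H_\Delta\subset H$ be a closed subspace, and let $P$ be the orthogonal projection onto it. In case (S), suppose that $JH_\Delta=H_\Delta$, and put $B_\Delta=\mathsf T_\Delta+PL$ on $H_\Delta$. Here $\mathsf T_\Delta$ is any m-dissipative approximation of the transport operator that satisfies (1.3).

The proof of Theorem 2 in case (S) applies to $B_\Delta$ without change. So *the Main Theorem holds for $B_\Delta$, with constants independent of the mesh.*

This includes upwind discontinuous Galerkin methods of any degree, with periodic or absorbing boundary, combined with spherical harmonics or symmetric discrete ordinates. Their transport form is the sum of a skew-Hermitian part that is odd in $v$ and a nonpositive Hermitian part that is even in $v$. Both parts are real on the pair $(u,Ju)$.

For unresolved steps, the remaining error reduces to that of a single stationary problem.

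**Theorem 3.** *Let $B$ on $H$ and $B_\Delta$ on $H_\Delta$ be m-dissipative and satisfy (R). Define*
$$
\delta_{\rm st}(t)=\big\|(I-tB/\theta)^{-1}-(I-tB_\Delta/\theta)^{-1}P\big\| .
$$
*If $\Delta t\ge\theta$, then $u_\Delta^n=r(\tau B_\Delta)^nPu_{in}$ satisfies*
$$
\|u_\Delta^n-u^n\|\le C\,\delta_{\rm st}(t_n)\log(n+1)\,\|u_{in}\|,
$$
$$
\|u_\Delta^n-u(t_n)\|\le C\big(n^{-p}+\delta_{\rm st}(t_n)\log(n+1)\big)\|u_{in}\|,
$$
*where $C$ depends only on $K$ and $r$.*

*Proof.* Put $A=n\tau B$ and $A_\Delta=n\tau B_\Delta$. Let $X=(I-A)^{-1}$ and $X_\Delta=(I-A_\Delta)^{-1}P$, so that $\|X-X_\Delta\|=\delta_{\rm st}(t_n)$. For $\operatorname{Re}z>0$, define
$$
G(z)=(I+(z-1)X)^{-1}=(I-A)(z-A)^{-1},
$$
$$
G_\Delta(z)=(I+(z-1)X_\Delta)^{-1}=(I-A_\Delta)(z-A_\Delta)^{-1}P+I-P .
$$
Then
$$
(z-A)^{-1}-(z-A_\Delta)^{-1}P=XG(z)-G_\Delta(z)X_\Delta=G_\Delta(z)(X-X_\Delta)G(z).
$$
Let $T=r(\tau B)$ and $T_\Delta=r(\tau B_\Delta)P$. Let $\Gamma$ be a fixed contour in the open right half-plane around the poles of $r$. Since $r(\infty)=0$, Cauchy's formula gives
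$$
T-T_\Delta=-\frac n{2\pi i}\oint_\Gamma r(\zeta)\,G_\Delta(n\zeta)(X-X_\Delta)G(n\zeta)\,d\zeta .
$$
We have $G(n\zeta)=(1/n-\tau B)(\zeta-\tau B)^{-1}$. Lemma 3, applied to $\tau B$ and $\tau B_\Delta$ with step $1$, therefore gives
$$
\|G(n\zeta)T^j\|+\|T_\Delta^jG_\Delta(n\zeta)\|\le\frac C{j+1}\qquad(\zeta\in\Gamma,\ 0\le j<n).
$$
Inserting these bounds into $T^n-T_\Delta^n=\sum_jT_\Delta^{n-1-j}(T-T_\Delta)T^j$, we obtain
$$
\|T^n-T_\Delta^n\|\le Cn\,\delta_{\rm st}(t_n)\sum_{j=0}^{n-1}\frac1{(n-j)(j+1)}\le C\,\delta_{\rm st}(t_n)\log(n+1).
$$
This is the first estimate. The second follows from it and Section 4.2. ∎

**Remark 3.** One may also take $H_\Delta=\Pi H$ and let $B_\Delta/\theta$ be a self-adjoint limiting generator, classical or fractional. Such an operator satisfies (R) with $K=1$. The first estimate then compares the kinetic scheme with its limiting scheme, which is the step that [24] identifies as the main obstacle in the classical approach. The quantity $\delta_{\rm st}$ depends on the model and the discretization, and we do not estimate it here.

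## 5 Appendix

### 5.1 Appendix A

We give the two constructions used in Remark 1 and Proposition 1. In case (L), we assume $s<1$ and $\Omega=\mathbb R^d$ or $\mathbb T^d$. Membership in $\operatorname{dom}B$ is checked by integrating by parts against the core $\mathcal C$.

*Regularity of data in case (L).* Let $\varepsilon\le1$. Suppose that $g(x,v)$ satisfies
$$
\sum_{|\alpha|\le2}\|\partial_v^\alpha g(\cdot,v)\|_{H^1_x}+\|v\cdot\nabla_vg(\cdot,v)\|_{L^2_x}\le C\mathcal M(v). \tag{5.1}
$$
Let $g_R$ be a smooth cutoff of $g$ to $|v|\le2R$, equal to $g$ for $|v|\le R$, where $R\ge1$. The integral formula for $(-\Delta_v)^s$ and (2.3) give $\|\mathcal L^sg_R(\cdot,v)\|_{L^2_x}\le C\mathcal M(v)$. Hence
$$
\|(g-g_R)/\mathcal M\|\le CR^{-s},\qquad\|(I-B)(g_R/\mathcal M)\|\le CR^{1-s}.
$$
By real interpolation, $g/\mathcal M\in\operatorname{dom}(I-B)^m$ for every $m<s$, with a bound independent of $\varepsilon$.

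A local equilibrium $\rho_{in}\mathcal M$ with $\rho_{in}\in H^1$ satisfies (5.1), because $v\cdot\nabla\mathcal M=(-\Delta)^s\mathcal M-d\,\mathcal M=O(\mathcal M)$. Such data therefore allow every $m<s$.

If $f_{in}\in C_c^\infty$, then $g=f_{in}+\varepsilon v\cdot\nabla_xf_{in}-\mathcal L^sf_{in}$ satisfies (5.1). Indeed, its $v$-derivatives of order $j$ are $O(\langle v\rangle^{-d-2s-j})$. Since $g/\mathcal M=(I-B)u_{in}$, these data allow every $m<1+s$.

*Approximate eigenvectors.* Let $\omega\ge1$. In case (S), fix $v_0\ne0$ in the support of $\mathcal M$, and fix $0\ne\psi\in C_c^\infty(\Omega)$ supported in a small ball. Choose $\xi$ parallel to $v_0$ with $-\varepsilon v_0\cdot\xi=\omega$, and put
$$
u=\psi(x)\,e^{i\xi\cdot x}\,\mathbf 1_{\{|v-v_0|\le1/\omega\}} .
$$
Since $L$ is bounded, $\|(i\omega-B)u\|\le\delta_0\|u\|$ with $\delta_0$ independent of $\omega$.

In case (L), fix nonzero functions $\chi\in C_c^\infty(\mathbb R^d\setminus\{0\})$ and $\psi\in C_c^\infty(\mathbb R^d)$. On the torus take $\psi=1$ instead. Put
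$$
f=\psi(x/R_1)\,|v|^{i\omega}\,\chi(v/R),\qquad R\ge1 .
$$
Relative to the $L^2_{\mathcal M^{-1}}$ norm of $f$, the three terms
$$
\nabla_v\cdot(vf)-i\omega f,\qquad(-\Delta_v)^sf,\qquad\varepsilon v\cdot\nabla_xf
$$
have norms at most $C$, $C_\omega R^{-2s}$ and $C\varepsilon R/R_1$, respectively. This follows from (2.3) by scaling. Choosing first $R$ and then $R_1$ large gives the required bound for $u=f/\mathcal M$.

### 5.2 Appendix B

We show that in case (S) an implicit stage reduces to problems with constant isotropic scattering. The iteration is a stationary version of the penalization of Filbet and Jin [12].

Each stage solves $(z-B)u=zg$, where $\tau z$ is a pole of $r$. Thus $|z|\le C\operatorname{Re}z$, with $C$ depending only on $r$. Let $\beta=(2\kappa\sup\sigma)^2$. Start from $u_0=0$, and define
$$
\big(z-\mathsf T+\beta(I-\Pi)\big)u_{j+1}=zg+\big(L+\beta(I-\Pi)\big)u_j .
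$$
On $\mathbb T^d$, this is solved explicitly for each Fourier mode, through one scalar equation for $\Pi u_{j+1}$.

The bounds on $L$ in Section 2 give
$$
\|(L+\beta)w^\perp\|^2\le(\beta^2-\beta)\|w^\perp\|^2 .
$$
Put $q=(1-1/\beta)^{1/2}$ and $e_j=u_j-u$. Pairing the equation for $e_{j+1}$ with $e_{j+1}$ yields
$$
\operatorname{Re}z\,\|e_{j+1}\|^2+\beta\|e_{j+1}^\perp\|^2\le q\beta\,\|e_j^\perp\|\,\|e_{j+1}^\perp\| .
$$
So the iteration contracts by the factor $q$ in the norm $(\operatorname{Re}z\,\|e\|^2+\beta\|e^\perp\|^2)^{1/2}$. The energy estimate for $u$ bounds the square of this norm at $e_0=-u$ by $\beta|z|^2\|g\|^2/\operatorname{Re}z$. Therefore
$$
\|e_j\|\le C\sqrt\beta\,q^j\|g\| ,
$$
uniformly in $\varepsilon$, $\theta$ and $\Delta t$. For fixed $\beta$, it follows that $O(\log n)$ iterations per stage preserve the estimate (1.5).
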